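\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,setspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{assumptionA}{Assumption A1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\partof}[2]{\medskip\noindent\textbf{Part #1.} #2\par\smallskip}

\title{\textbf{Identification of the Joint Distribution of Potential Outcomes \\ under Conditional Partial Independence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional $c$-dependence relaxes unconfoundedness by bounding the probability of treatment given one potential outcome at a time. We derive a formula for the sharp bounds on the probability of any event involving both potential outcomes. These bounds remain sharp when the probability of treatment is bounded given both potential outcomes together, as it is in models with an unobserved confounder. Hence this stronger assumption never narrows the pointwise bounds on the distribution of treatment effects. It can narrow bounds on expectations, and we characterize the continuous functions of the potential outcomes for which it does. Up to location and scale, the mean is the only continuous moment of the treatment effect whose bounds never change.
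\end{abstract}

\onehalfspacing

\section{Introduction}

Sensitivity analyses for unconfoundedness often bound a latent probability of treatment. \cite{MP2018} bound the probability of treatment given covariates and one potential outcome, an assumption they call conditional $c$-dependence. Their main result gives sharp bounds on the cdf of each potential outcome, and hence on average and quantile treatment effects. Other parameters, like the share of units who benefit from treatment, depend on the two potential outcomes together.

For these parameters it matters how the assumption is stated. The \emph{marginal} version conditions on one potential outcome at a time. The \emph{joint} version conditions on both, and is equivalent to assuming that an unobserved confounder has a bounded effect on treatment. The two versions are known to give the same bounds on average and quantile treatment effects. The joint version also restricts the copula of the potential outcomes, however. This raises two questions. What are the sharp bounds under the joint version, and when are they narrower?

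Our first main contribution, theorem \ref{thm:events}, extends the cdf bounds of \cite{MP2018} to the probability of an arbitrary Borel event in $(Y_1,Y_0)$. It allows discrete, continuous, mixed, and vector outcomes, and it covers every value of the sensitivity parameter. The bounds are sharp under both versions of the assumption. For the distribution of treatment effects (DTE), they reduce to suprema over a scalar.

This result suggests that the two versions might always be equivalent. Our second main contribution shows that they are not, and describes the difference. Proposition \ref{prop:idset} gives the identified set for the entire distribution of $(Y_1,Y_0)$ under each version. Theorem \ref{thm:class} gives a necessary and sufficient condition on a continuous function $h$ for the two upper bounds on $\Exp[h(Y_1,Y_0)]$ to agree for all distributions of the data. For $h = \zeta(y_1-y_0)$, the condition says that $\zeta$ is monotone and concave. We also solve a leading case where the bounds differ, the expected gain $\Exp[(Y_1-Y_0)_+]$, and we compare the bounds in a short numerical example.

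\subsection*{Related literature}

The closest work is \cite{MPR2025}, whose terms marginal and joint $c$-dependence we adopt. They show that their class of assumptions includes the model of \cite{Tan2006}. They allow arbitrary scalar outcomes, and they derive cdf bounds for each potential outcome under both versions. For the joint cdf and the DTE (their section 5.4) they work with the marginal version only, since it leaves the copula unrestricted. They also keep the latent probability of treatment away from zero and one. Our results cover the joint version, all events, and the boundary cases. Earlier, \cite{MP2020} studied the DTE under conditional $c$-dependence. Both papers build on the bounds for known marginals of \cite{Makarov1982} and \cite{FanPark2010}.

Several papers use the joint version for other purposes. \cite{DornGuo2023} and \cite{DGK} obtain sharp bounds on average effects, and \cite{JRC2023} construct prediction intervals for unit level effects. \cite{QiXiong2026} and \cite{OT2026} compare joint and marginal restrictions when outcomes are binary and there are several environments or an instrument. Their target is the average treatment effect. We are not aware of earlier sharp bounds on the DTE under the joint version for general outcomes, or of an analogue of theorem \ref{thm:class}.

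Our proofs borrow several ideas. We use the duality theorem of \cite{Kellerer1984}. The main step in the proof of theorem \ref{thm:events} is a weighted, measure theoretic form of the theorem of \cite{MD1958} on merging two matchings, which we prove with the monotone iteration familiar from the Cantor--Bernstein theorem. Proposition \ref{prop:idset} adapts standard arguments of \cite{Strassen1965} and \cite{Artstein1983}. Its dual program is the counterpart of the one that \cite{JLS2023} use under unconfoundedness.

\section{Model, assumptions, and interpretation}

In this section we state the two versions of $c$-dependence and rewrite them as inequalities between measures. We then interpret the joint version.

\subsection*{Basic setup}

Let $X \in \{0,1\}$ be a treatment, $W$ a vector of covariates, and $Y_1,Y_0$ the potential outcomes. We know the distribution of $(Y,X,W)$, where $Y = XY_1 + (1-X)Y_0$. Given $W=w$, the outcome $Y_x$ lies in a known closed set $\Y_x(w) \subseteq \R^d$, whose graph is Borel. This set may be all of $\R^d$. Let $p(w) = \Prob(X=1 \mid W=w)$. The researcher chooses Borel functions $\ell(w)$ and $u(w)$. We maintain the following assumption throughout.

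\begin{assumptionA}
For all $w$, $0 < p(w) < 1$ and $0 \le \ell(w) \le p(w) \le u(w) \le 1$.
\end{assumptionA}

\subsection*{Identifying assumptions}

\begin{definition}
\emph{Marginal $c$-dependence} holds if $\Prob(X=1 \mid Y_x,W) \in [\ell(W),u(W)]$ almost surely for each $x \in \{0,1\}$. \emph{Joint $c$-dependence} holds if $\Prob(X=1 \mid Y_1,Y_0,W) \in [\ell(W),u(W)]$ almost surely.
\end{definition}

The assumption of \cite{MP2018} is the marginal version with $\ell = \max\{p-c,0\}$ and $u = \min\{p+c,1\}$. The model of \cite{Tan2006} sets the odds of $\ell$ and $u$ to $\Lambda^{-1}$ and $\Lambda$ times the odds of $p$.

Except in corollary \ref{cor:cov}, we condition on $W=w$ and drop $w$ from the notation. Let $p_1 = p$ and $p_0 = 1-p$. Define
\[
	\nu_x(S) = \Prob(Y \in S, X=x)
	\qquad \text{and} \qquad
	\pi_x(B) = \Prob\big( (Y_1,Y_0) \in B, X=x \big).
\]
The measures $\nu_x$ are known and the pair $\pi = (\pi_1,\pi_0)$ is not. For a measure $\sigma$ on $\Y_1 \times \Y_0$, let $\sigma^{(x)}$ denote its marginal on $\Y_x$ and $|\sigma|$ its total mass. The pair $\pi$ matches the data when $\pi_1^{(1)} = \nu_1$ and $\pi_0^{(0)} = \nu_0$. Let
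\[
	r_1 = \frac{\ell}{1-\ell}
	\qquad \text{and} \qquad
	r_0 = \frac{1-u}{u}.
\]
By A1 these are finite, $r_0 r_1 \le 1$, $p_1 \ge r_1 p_0$, and $p_0 \ge r_0 p_1$. Joint $c$-dependence is equivalent to
\begin{equation}\label{eq:joint}
	\pi_1 \ge r_1 \pi_0 \qquad \text{and} \qquad \pi_0 \ge r_0 \pi_1.
\end{equation}
Marginal $c$-dependence is equivalent to
\begin{equation}\label{eq:marg}
	\pi_1^{(x)} \ge r_1 \pi_0^{(x)} \qquad \text{and} \qquad \pi_0^{(x)} \ge r_0 \pi_1^{(x)} \qquad \text{for } x \in \{0,1\}.
\end{equation}
Let $\J$ and $\M$ be the sets of pairs that match the data and satisfy \eqref{eq:joint} and \eqref{eq:marg}, respectively. Both are convex, and $\J \subseteq \M$.

\subsection*{Interpreting joint $c$-dependence}

Suppose $X$ is independent of $(Y_1,Y_0)$ given an unobserved $U$, and $\Prob(X=1 \mid U) \in [\ell,u]$. Then \eqref{eq:joint} holds by iterated expectations. Conversely, every $\pi \in \J$ arises in this way from a binary $U$. To see this, let $\mu = \pi_1+\pi_0$ and $e = d\pi_1/d\mu$. Set $\mu_L = \frac{u-e}{u-\ell}\, \mu$ and $\mu_H = \mu - \mu_L$, with $\mu_L = \mu$ if $\ell = u$. Then
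\begin{equation}\label{eq:types}
	\pi_1 = \ell \mu_L + u \mu_H
	\qquad \text{and} \qquad
	\pi_0 = (1-\ell)\mu_L + (1-u)\mu_H.
\end{equation}
So the population consists of two types, treated at random with probabilities $\ell$ and $u$. Any pair of the form \eqref{eq:types} satisfies \eqref{eq:joint}. This decomposition also appears in \cite{QiXiong2026} for binary outcomes.

\section{Identification under marginal and joint $c$-dependence}

We first bound the probability of a generic event and apply the result to treatment effects. We then turn to expectations, where the two assumptions can differ.

\subsection{Partial identification of probabilities}

For a Borel set $B \subseteq \Y_1 \times \Y_0$, define
\[
	D_1(B) = \sup_{S \times T \subseteq B} \left\{ \nu_1(S) - \frac{\nu_0(T^c)}{r_0} \right\}
	\qquad \text{and} \qquad
	D_0(B) = \sup_{S \times T \subseteq B} \left\{ \nu_0(T) - \frac{\nu_1(S^c)}{r_1} \right\}.
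\]
Here $S \subseteq \Y_1$ and $T \subseteq \Y_0$ are Borel and may be empty, so both suprema are nonnegative. If $r_0 = 0$, we require $T = \Y_0$ in the first supremum and drop the ratio. If $r_1 = 0$, we require $S = \Y_1$ in the second and drop the ratio. Let
\[
	L_1(B) = \max\{ D_1(B), r_1 D_0(B) \}
	\qquad \text{and} \qquad
	L_0(B) = \max\{ D_0(B), r_0 D_1(B) \}.
\]
Since $r_0 r_1 \le 1$, we cannot have both $r_1 D_0 > D_1$ and $r_0 D_1 > D_0$. Hence the sum $L = L_1 + L_0$ is
\begin{equation}\label{eq:L}
	L(B) = \max \left\{ D_1(B) + D_0(B), \; \frac{D_1(B)}{u}, \; \frac{D_0(B)}{1-\ell} \right\}.
\end{equation}

\begin{theorem}[Bounds on probabilities]\label{thm:events}
Let A1 hold and let $B \subseteq \Y_1 \times \Y_0$ be Borel.
\begin{enumerate}
\item Every $\pi \in \M$ satisfies $\pi_1(B) \ge L_1(B)$ and $\pi_0(B) \ge L_0(B)$.
\item For each $\epsilon > 0$ there is a $\pi \in \J$ with $\pi_1(B) \le L_1(B) + \epsilon$ and $\pi_0(B) \le L_0(B) + \epsilon$. If $B$ is open, this also holds for $\epsilon = 0$.
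\item Under either marginal or joint $c$-dependence, the identified set for $\Prob((Y_1,Y_0) \in B)$ is an interval with endpoints
\[
	L(B) \qquad \text{and} \qquad 1 - L(B^c).
\]
It contains the lower endpoint if $B$ is open and the upper endpoint if $B$ is closed.
\end{enumerate}
\end{theorem}

All proofs are in the appendix. Part 2 is the substantive claim. Under the marginal assumption, $\pi_1$ and $\pi_0$ can be chosen separately. The two optimal choices generally violate \eqref{eq:joint}, and may even be mutually singular. We show how to combine them into a pair that satisfies \eqref{eq:joint} without raising the probability of $B$ in either treatment group.

To recover the cdf bounds of \cite{MP2018}, let $d=1$ and $B = \{ y_1 \le y \}$, where $\Y_1$ contains a point above $y$. Write $F_x(y) = \Prob(Y \le y \mid X=x)$. Then $D_1 = pF_1(y)$ and $D_0 = (1-p-p(1-F_1(y))/r_1)_+$, so \eqref{eq:L} becomes
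\[
	\underline{F}_{Y_1}(y) = \max\left\{ \frac{pF_1(y)}{u}, \; 1 - \frac{p(1-F_1(y))}{\ell} \right\}.
\]
When $\ell = 0$, we have $D_0=0$ and the second term is dropped. This is the lower bound in their proposition 2. The bounds $\overline{F}_{Y_1}$, $\underline{F}_{Y_0}$, and $\overline{F}_{Y_0}$ follow in the same way.

\subsection{Partial identification of treatment effects}

\subsubsection*{Averaging over covariates}

Write $L(B \mid w)$ and $L_x(B \mid w)$ for the bounds above, computed given $W=w$.

\begin{corollary}[Unconditional bounds]\label{cor:cov}
Let A1 hold and let $B \subseteq \R^d \times \R^d$ be Borel. Under either assumption, the identified set for $\Prob((Y_1,Y_0) \in B)$ is an interval with endpoints $\Exp[L(B \mid W)]$ and $1 - \Exp[L(B^c \mid W)]$. The identified set for $\Prob((Y_1,Y_0) \in B \mid X=x)$ is an interval with endpoints
\[
	\frac{\Exp[L_x(B \mid W)]}{\Prob(X=x)} \qquad \text{and} \qquad 1 - \frac{\Exp[L_x(B^c \mid W)]}{\Prob(X=x)}.
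\]
The lower endpoints are attained if $B$ is open and the upper endpoints are attained if $B$ is closed.
\end{corollary}

\subsubsection*{The DTE}

Let $d=1$ and $\Delta = Y_1 - Y_0$. For events defined by a threshold on $\Delta$, the search over rectangles becomes a search over one number. Define
\begin{align*}
	\underline{D}_1(z) &= \sup_{t \in \R} \left\{ p_1 F_1(t) - \frac{p_0 F_0((t-z)-)}{r_0} \right\}, \\
	\underline{D}_0(z) &= \sup_{t \in \R} \left\{ p_0 [1 - F_0((t-z)-)] - \frac{p_1 [1-F_1(t)]}{r_1} \right\}, \\
	\overline{D}_1(z) &= \sup_{t \in \R} \left\{ p_1 [1-F_1(t)] - \frac{p_0 [1-F_0(t-z)]}{r_0} \right\}, \\
	\overline{D}_0(z) &= \sup_{t \in \R} \left\{ p_0 F_0(t-z) - \frac{p_1 F_1(t)}{r_1} \right\},
\end{align*}
where $F_0(s-)$ denotes the left limit at $s$.

\begin{corollary}[Bounds on the DTE]\label{cor:dte}
Let A1 hold with $\ell > 0$ and $u < 1$. Under either assumption, the identified set for $\Prob(\Delta \le z)$ is an interval with endpoints
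\[
	\max\left\{ \underline{D}_1(z) + \underline{D}_0(z), \frac{\underline{D}_1(z)}{u}, \frac{\underline{D}_0(z)}{1-\ell} \right\}
	\quad \text{and} \quad
	1 - \max\left\{ \overline{D}_1(z) + \overline{D}_0(z), \frac{\overline{D}_1(z)}{u}, \frac{\overline{D}_0(z)}{1-\ell} \right\}.
\]
The upper endpoint is attained.
\end{corollary}

The two terms in each sum generally use different values of $t$. As the numerical illustration shows, the bounds can therefore be strictly narrower than those obtained by inserting the cdf bounds into Makarov's formula.

\subsubsection*{Rosenbaum's model}

The model of \cite{Rosenbaum2002} requires the odds of treatment at any two values of an unobserved confounder to differ by a factor of at most $\Gamma$. By \eqref{eq:types}, the pairs $\pi$ that it allows form the union of the sets $\J$ with $r_0 r_1 = 1/\Gamma$ and $r_1 \in [p_1/(\Gamma p_0), \, p_1/p_0]$. Its sharp bounds on $\Prob((Y_1,Y_0) \in B)$ are therefore the infimum of $L(B)$ and the supremum of $1 - L(B^c)$ over the scalar $r_1$.

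\subsection{Partial identification of expectations}

\subsubsection*{The joint distribution}

Theorem \ref{thm:events} treats one event at a time. The next result describes every distribution of $(Y_1,Y_0)$ that is consistent with the data. Under either assumption, the marginals of such a distribution $\mu$ satisfy
\begin{equation}\label{eq:plug}
	\ell \mu^{(1)} \le \nu_1 \le u \mu^{(1)}
	\qquad \text{and} \qquad
	(1-u)\mu^{(0)} \le \nu_0 \le (1-\ell)\mu^{(0)}.
\end{equation}
Let $V_J(h)$ and $V_M(h)$ be the suprema of $\Exp[h(Y_1,Y_0)]$ over $\J$ and over $\M$. Let $V_P(h)$ be the supremum over all probability measures $\mu$ that satisfy \eqref{eq:plug}. This \emph{plug-in} bound combines the restrictions on the two marginals with an arbitrary copula. We have $V_J \le V_M \le V_P$. Lower bounds are obtained by replacing $h$ with $-h$.

\begin{proposition}[Identified set for the joint distribution]\label{prop:idset}
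Let A1 hold and let $\mu$ be a probability measure on $\Y_1 \times \Y_0$.
\begin{enumerate}
\item $\mu = \pi_1+\pi_0$ for some $\pi \in \J$ if and only if, for all Borel $S$ and $T$,
\begin{equation}\label{eq:core}
	\nu_1(S) + \nu_0(T) \le \mu(S \times T) + u\, \mu(S \times T^c) + (1-\ell)\, \mu(S^c \times T).
\end{equation}
\item $\mu = \pi_1+\pi_0$ for some $\pi \in \M$ if and only if \eqref{eq:plug} holds and \eqref{eq:core} holds with $(\ell,u)$ replaced by $(0,1)$.
\item Let $h$ be bounded and upper semicontinuous. Suppose $\ell > 0$ and $u<1$, or that $\Y_1$ and $\Y_0$ are compact. Then $V_J(h)$ is attained and equals the infimum of $\int \varphi \, d\nu_1 + \int \psi \, d\nu_0$ over bounded continuous $\varphi$ and $\psi$ such that
\begin{equation}\label{eq:dual}
	e\, \varphi(y_1) + (1-e)\, \psi(y_0) \ge h(y_1,y_0) \qquad \text{for all } y_1, y_0 \text{ and } e \in \{\ell,u\}.
\end{equation}
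\end{enumerate}
\end{proposition}

\subsubsection*{When the joint assumption narrows the bounds}

Whether $V_J = V_M$ turns out to depend on the values of $h$ at four points at a time.

\begin{definition}
The function $h$ satisfies the \emph{corner condition} if, for all $a,a' \in \Y_1$ and $b,b' \in \Y_0$,
\[
	h(a',b') > \max\{ h(a,b), h(a,b'), h(a',b) \}
	\quad \Longrightarrow \quad
	h(a',b') + h(a,b) \le h(a,b') + h(a',b).
\]
\end{definition}

The points need not be ordered in any way. Additively separable functions satisfy this condition. So do submodular functions that are nondecreasing in both arguments, like $\max\{y_1,y_0\}$. Say the data are \emph{$h$-integrable} if $|h(y_1,y_0)| \le H_1(y_1) + H_0(y_0)$ for some Borel functions $H_x : \Y_x \to [0,\infty)$ with $\int H_x \, d\nu_x < \infty$.

\begin{theorem}[When the two assumptions agree]\label{thm:class}
Fix $0 < \ell < p < u < 1$. Let $\Y_1$ and $\Y_0$ be connected and let $h$ be continuous. The following are equivalent.
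\begin{enumerate}
\item[(a)] $V_J(h) = V_M(h)$ whenever each $\nu_x$ has at most two support points.
\item[(b)] $h$ satisfies the corner condition.
\item[(c)] $V_J(h) = V_M(h) = V_P(h)$ for all $h$-integrable data.
\end{enumerate}
\end{theorem}

Thus there are two cases. Either the plug-in bound is always sharp, or the joint assumption strictly improves on the marginal one for some data with two-point outcomes. Which case holds does not depend on $(\ell,p,u)$. Continuity cannot be dropped: the indicator of $\{y_1 \le y_0\}$ violates the corner condition, yet satisfies (a) by theorem \ref{thm:events}.

\begin{corollary}[Moments of the treatment effect]\label{cor:moments}
Fix $0 < \ell < p < u < 1$. Let $\Y_1 = \Y_0 = \R$ and $h(y_1,y_0) = \zeta(y_1-y_0)$, where $\zeta$ is continuous. The sharp upper bounds on $\Exp[\zeta(\Delta)]$ under the two assumptions agree for all $h$-integrable data if and only if $\zeta$ is monotone and concave. The lower bounds agree for all such data if and only if $\zeta$ is monotone and convex. Both agree for all such data if and only if $\zeta$ is affine.
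\end{corollary}

In particular, the joint assumption can improve either bound on $\Exp(\Delta^2)$. So the two assumptions give different identified sets for the distribution of $\Delta$, even though they give the same bounds on its cdf at every point.

\subsubsection*{The expected gain}

Consider $\Exp[(\Delta - z)_+]$, the average gain from treating exactly those units whose effect exceeds a cost $z$. By corollary \ref{cor:moments}, the joint assumption can improve its upper bound. Let $\lambda = (u-p)/(u-\ell)$, and let
\[
	G_1(m) = p_1 \int_{1-m/p_1}^1 F_1^{-1}(\tau) \, d\tau
	\qquad \text{and} \qquad
	G_0(m) = p_0 \int_0^{m/p_0} F_0^{-1}(\tau) \, d\tau.
\]
Define the concave function
\begin{align*}
	\Psi(a,b) &= \left( \frac{1}{\ell} - \frac{1}{u} \right) G_1(\ell a) + \frac{G_1(\ell a + u b)}{u} \\
	&\quad - \left( \frac{1}{1-u} - \frac{1}{1-\ell} \right) G_0((1-u)b) - \frac{G_0((1-\ell)a + (1-u)b)}{1-\ell} - z(a+b).
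\end{align*}

\begin{proposition}[Bounds on the expected gain]\label{prop:gain}
Let $0 < \ell < p < u < 1$, $\Y_1 = \Y_0 = \R$, and $\Exp|Y| < \infty$. Under joint $c$-dependence, the identified set for $\Exp[(\Delta - z)_+]$ is an interval with endpoints
\[
	\int_\R \big( \underline{F}_{Y_0}(t-z) - \overline{F}_{Y_1}(t) \big)_+ \, dt
	\qquad \text{and} \qquad
	\max_{0 \le a \le \lambda, \; 0 \le b \le 1-\lambda} \Psi(a,b).
\]
\end{proposition}

\subsection*{Numerical illustration}

Let $p = 1/2$, $\ell = 1/2 - c$, and $u = 1/2 + c$, with $c < 1/2$. Write $\Lambda = u/\ell$.

First let $Y \mid X=x$ be normal with mean $x$ and variance one. By corollary \ref{cor:dte}, under either assumption the sharp lower bound on $\Prob(\Delta > 0)$ is
\[
	\Phi(1/2 - \log \Lambda) - \Lambda\, \Phi(-1/2 - \log \Lambda),
\]
where $\Phi$ is the standard normal cdf. The suprema defining $\overline{D}_1(0)$ and $\overline{D}_0(0)$ are reached at $t = 1/2 + \log\Lambda$ and $t = 1/2 - \log\Lambda$. Table \ref{tab} compares this bound with the plug-in bound $\sup_t \{ \underline{F}_{Y_0}(t) - \overline{F}_{Y_1}(t) \}$.

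Next let $Y$ be uniform on $[0,1]$ in both groups, and consider the upper bound on $\Exp(\Delta_+)$. Here $G_1(m) = m - m^2$ and $G_0(m) = m^2$. The function $\Psi$ is symmetric and $\Psi(a,a) = 2a - 4(1-c)a^2$. So the bound under the joint assumption is $1/(4-4c)$. Under the marginal assumption it is $(1+2c)/4$.\footnote{Among the treated, $Y_0$ has a density between $1/\Lambda$ and $\Lambda$. Since $\Delta_+ \le (Y_1-\ell)_+ + (\ell-Y_0)_+$, we get $\Exp(\Delta_+ \mid X=1) \le u^2/2 + \Lambda \ell^2/2 = u/2$. Equality holds if the density is $\Lambda$ below $\ell$ and $1/\Lambda$ above $\ell$, and $Y_1 > \ell$ exactly when $Y_0 < \ell$. The untreated are symmetric.} Near $c=0$, the joint bound grows half as fast.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{Lower bound on $\Prob(\Delta>0)$, normal} & \multicolumn{2}{c}{Upper bound on $\Exp(\Delta_+)$, uniform} \\
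$c$ & Plug-in & Marginal and joint & Marginal & Joint \\ \hline
0 & 0.383 & 0.383 & 0.250 & 0.250 \\
0.1 & 0.229 & 0.264 & 0.300 & 0.278 \\
0.2 & 0.112 & 0.157 & 0.350 & 0.313 \\
0.3 & 0.043 & 0.069 & 0.400 & 0.357
\end{tabular}
\caption{Bounds in the two examples.}
\label{tab}
\end{table}

\section{Conclusion}

We derived sharp bounds on the probability of any event in the two potential outcomes, and showed that marginal and joint $c$-dependence give the same answer. A researcher who reports pointwise bounds on the DTE therefore loses nothing by making the weaker assumption. For expectations of continuous functions, the corner condition determines whether the same is true.

We leave two questions open. First, we have not classified discontinuous functions $h$ that take three or more values. Second, for parameters like $\Exp(\Delta^2)$ we characterize the sharp bounds under the joint assumption only through the linear program implied by proposition \ref{prop:idset}, and not in closed form.

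\singlespacing
\begin{thebibliography}{99}
\bibitem[Artstein(1983)]{Artstein1983} Artstein, Z. (1983): ``Distributions of random sets and random selections,'' \emph{Israel Journal of Mathematics}, 46, 313--324.
\bibitem[Bertsekas and Shreve(1978)]{BS1978} Bertsekas, D. P. and S. E. Shreve (1978): \emph{Stochastic Optimal Control: The Discrete-Time Case}, Academic Press.
\bibitem[Chan(2026)]{Chan2026} Chan, T-H. H. (2026): ``Universal closest refinement on measurable bipartite relations,'' arXiv:2604.10274.
\bibitem[Dorn and Guo(2023)]{DornGuo2023} Dorn, J. and K. Guo (2023): ``Sharp sensitivity analysis for inverse propensity weighting via quantile balancing,'' \emph{Journal of the American Statistical Association}, 118, 2645--2657.
\bibitem[Dorn, Guo, and Kallus(2021)]{DGK} Dorn, J., K. Guo, and N. Kallus (2021): ``Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding,'' arXiv:2112.11449.
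\bibitem[Fan and Park(2010)]{FanPark2010} Fan, Y. and S. S. Park (2010): ``Sharp bounds on the distribution of treatment effects and their statistical inference,'' \emph{Econometric Theory}, 26, 931--951.
\bibitem[Ji, Lei, and Spector(2023)]{JLS2023} Ji, W., L. Lei, and A. Spector (2023): ``Model-agnostic covariate-assisted inference on partially identified causal effects,'' arXiv:2310.08115.
\bibitem[Jin, Ren, and Cand\`es(2023)]{JRC2023} Jin, Y., Z. Ren, and E. J. Cand\`es (2023): ``Sensitivity analysis of individual treatment effects: A robust conformal inference approach,'' \emph{Proceedings of the National Academy of Sciences}, 120.
\bibitem[Kellerer(1984)]{Kellerer1984} Kellerer, H. G. (1984): ``Duality theorems for marginal problems,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 67, 399--432.
\bibitem[Makarov(1982)]{Makarov1982} Makarov, G. D. (1982): ``Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed,'' \emph{Theory of Probability and its Applications}, 26, 803--806.
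\bibitem[Masten and Poirier(2018)]{MP2018} Masten, M. A. and A. Poirier (2018): ``Identification of treatment effects under conditional partial independence,'' \emph{Econometrica}, 86, 317--351; arXiv:1707.09563.
\bibitem[Masten and Poirier(2020)]{MP2020} Masten, M. A. and A. Poirier (2020): ``Inference on breakdown frontiers,'' \emph{Quantitative Economics}, 11, 41--111.
\bibitem[Masten, Poirier, and Ren(2025)]{MPR2025} Masten, M. A., A. Poirier, and M. Ren (2025): ``A general approach to relaxing unconfoundedness,'' arXiv:2501.15400.
\bibitem[Mendelsohn and Dulmage(1958)]{MD1958} Mendelsohn, N. S. and A. L. Dulmage (1958): ``Some generalizations of the problem of distinct representatives,'' \emph{Canadian Journal of Mathematics}, 10, 230--241.
\bibitem[Olivas-Martinez and Tchetgen Tchetgen(2026)]{OT2026} Olivas-Martinez, A. and E. Tchetgen Tchetgen (2026): ``Sharp instrumental variable bounds under the marginal sensitivity model,'' arXiv:2610.22513.
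\bibitem[Qi and Xiong(2026)]{QiXiong2026} Qi, Y. and X. Xiong (2026): ``The missing corner: When sharp causal bounds fail to compose,'' arXiv:2610.08197.
\bibitem[Rosenbaum(2002)]{Rosenbaum2002} Rosenbaum, P. R. (2002): \emph{Observational Studies}, second edition, Springer.
\bibitem[Sion(1958)]{Sion1958} Sion, M. (1958): ``On general minimax theorems,'' \emph{Pacific Journal of Mathematics}, 8, 171--176.
\bibitem[Strassen(1965)]{Strassen1965} Strassen, V. (1965): ``The existence of probability measures with given marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.
\bibitem[Tan(2006)]{Tan2006} Tan, Z. (2006): ``A distributional approach for causal inference using propensity scores,'' \emph{Journal of the American Statistical Association}, 101, 1619--1637.
\end{thebibliography}

\appendix
\section{Appendix: Proofs}

We begin with two lemmas. The first is a known max-flow min-cut formula; see, for example, \cite{Chan2026}.

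\begin{lemma}\label{lem:flow}
Let $m_x$ be a finite measure on $\Y_x$ for $x \in \{0,1\}$, and let $B$ be Borel. Then
\[
	\sup \big\{ |\sigma| : \sigma(B) = 0, \ \sigma^{(1)} \le m_1, \ \sigma^{(0)} \le m_0 \big\}
	= \inf_{S \times T \subseteq B} \big\{ m_1(S^c) + m_0(T^c) \big\}.
\]
The supremum is attained if $B$ is open.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:flow}]
The left side is at most the right side, because a feasible $\sigma$ is concentrated on $(S^c \times \Y_0) \cup (\Y_1 \times T^c)$. For the converse we use \citet[corollary 2.18]{Kellerer1984}: for two finite measures of equal mass on Polish spaces and a bounded Borel function $k$, the supremum of $\int k$ over their couplings equals the infimum of $\int \varphi + \int \psi$ over integrable functions with $\varphi(y_1) + \psi(y_0) \ge k(y_1,y_0)$ everywhere.

Add an isolated point of mass $|m_0|$ to $\Y_1$ and one of mass $|m_1|$ to $\Y_0$, so that the masses are equal. Let $k$ be the indicator of $A = (\Y_1 \times \Y_0) \setminus B$. The restriction of any coupling to $A$ is a feasible $\sigma$. Given a dual pair, shift a constant between the two functions so that $\inf \varphi = 0$. Then $\psi \ge 0$. For $t \in (0,1)$, the sets $S = \{\varphi < t\} \cap \Y_1$ and $T = \{\psi < 1-t\} \cap \Y_0$ satisfy $S \times T \subseteq B$. Integrating $m_1(S^c) + m_0(T^c)$ over $t$ shows that the infimum in the lemma is at most $\int \varphi + \int \psi$. This proves the equality.

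The feasible measures are tight and bounded in mass. If $B$ is open they form a weakly closed set, so the supremum is attained.
\end{proof}

Call a pair of measures $\gamma = (\gamma_1,\gamma_0)$ \emph{partial} if it satisfies \eqref{eq:joint} and $\gamma_x^{(x)} \le \nu_x$ for each $x$. Its \emph{deficits} are $d_x = p_x - |\gamma_x|$. The partial pairs form a convex set.

\begin{lemma}\label{lem:complete}
Let $\gamma$ be partial with $d_1 \ge r_1 d_0$ and $d_0 \ge r_0 d_1$. Then there is a $\pi \in \J$ with $\pi_x \ge \gamma_x$ and $|\pi_x - \gamma_x| = d_x$ for each $x$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:complete}]
Let $\kappa_x = (\nu_x - \gamma_x^{(x)})/d_x$ if $d_x > 0$, and let $\kappa_x$ be any probability measure on $\Y_x$ otherwise. Set $\pi_x = \gamma_x + d_x \, \kappa_1 \otimes \kappa_0$. Then $\pi_x^{(x)} = \nu_x$. Also, $\pi$ is the sum of two pairs that satisfy \eqref{eq:joint}.
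\end{proof}

\begin{proof}[Proof of theorem \ref{thm:events}]
There are five parts. We (1) show that the bounds are valid, (2) solve the problem for each treatment group separately, (3) merge the two solutions into a partial pair, (4) adjust its deficits, and (5) complete it. We drop the argument $B$ from $D_x$ and $L_x$.

\partof{1}{The bounds hold on $\M$.}

Let $\pi \in \M$ and $S \times T \subseteq B$. By \eqref{eq:marg}, $r_0 \pi_1^{(0)} \le \nu_0$ and $\pi_1^{(0)} \ge r_1 \nu_0$. Hence
\begin{align*}
	\pi_1(B) &\ge \nu_1(S) - \pi_1^{(0)}(T^c) \ge \nu_1(S) - \nu_0(T^c)/r_0, \\
	\pi_1(B) &\ge \pi_1^{(0)}(T) - \nu_1(S^c) \ge r_1 \nu_0(T) - \nu_1(S^c).
\end{align*}
The first line gives $\pi_1(B) \ge D_1$. When $r_0 = 0$ we use only its first inequality, with $T = \Y_0$. The second line gives $\pi_1(B) \ge r_1 D_0$, which is trivial when $r_1 = 0$. Thus $\pi_1(B) \ge L_1$. Relabeling the treatments gives $\pi_0(B) \ge L_0$.

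\partof{2}{One measure for each treatment group.}

Fix $\delta > 0$, or $\delta = 0$ if $B$ is open. There are measures $\sigma_1$ and $\sigma_0$ that give no mass to $B$ and satisfy
\begin{equation}\label{eq:sigma}
\begin{aligned}
	\sigma_1^{(1)} &\le \nu_1, & \quad r_0 \sigma_1^{(0)} &\le \nu_0, & \quad p_1 - |\sigma_1| &\le D_1 + \delta, \\
	\sigma_0^{(0)} &\le \nu_0, & r_1 \sigma_0^{(1)} &\le \nu_1, & p_0 - |\sigma_0| &\le D_0 + \delta.
\end{aligned}
\end{equation}
If $r_0 > 0$, we obtain $\sigma_1$ from lemma \ref{lem:flow} with $m_1 = \nu_1$ and $m_0 = \nu_0/r_0$, since the infimum there equals $p_1 - D_1$. If $r_0 = 0$, let $E$ be the projection of $B^c$ on $\Y_1$. It is analytic, and $\nu_1(E) = p_1 - D_1$. By the Jankov--von Neumann theorem \citep[proposition 7.49]{BS1978}, there is a universally measurable function $s$ with $(y,s(y)) \notin B$ for all $y \in E$. Let $\sigma_1$ be the image of the restriction of $\nu_1$ to $E$ under $y \mapsto (y,s(y))$. The measure $\sigma_0$ is constructed symmetrically.

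\partof{3}{Merging the two measures.}

We look for functions $f : \Y_1 \to [0,1]$ and $g : \Y_0 \to [0,1]$ such that
\begin{equation}\label{eq:fix}
	f \sigma_1^{(1)} = \big( \sigma_1^{(1)} - r_1 (g\sigma_0)^{(1)} \big)_+
	\qquad \text{and} \qquad
	g \sigma_0^{(0)} = \big( \sigma_0^{(0)} - r_0 (f\sigma_1)^{(0)} \big)_+.
\end{equation}
Here $(\cdot)_+$ is the positive part of a signed measure, and we view $f$ and $g$ as functions on $\Y_1 \times \Y_0$ when needed. Given $g$, the first equation determines $f$ as a Radon--Nikodym derivative, and a larger $g$ gives a smaller $f$. Likewise, the second equation determines $g$ as a decreasing function of $f$.

Start from $g_0 = 0$. Let $f_n$ solve the first equation given $g_n$, and let $g_{n+1}$ solve the second given $f_n$. By induction, $g_n$ increases $\sigma_0^{(0)}$-almost everywhere and $f_n$ decreases $\sigma_1^{(1)}$-almost everywhere. Let $g$ and $f$ be the limits. By dominated convergence, $g_n \sigma_0 \to g\sigma_0$ and $f_n\sigma_1 \to f\sigma_1$ in total variation. Marginals and positive parts are continuous in total variation, so \eqref{eq:fix} holds.

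Now define
\[
	\gamma_1 = f\sigma_1 + r_1 \, g\sigma_0
	\qquad \text{and} \qquad
	\gamma_0 = g\sigma_0 + r_0 \, f\sigma_1.
\]
Neither gives mass to $B$. The pair satisfies \eqref{eq:joint}, because
\[
	\gamma_1 - r_1\gamma_0 = (1-r_0r_1) f\sigma_1 \ge 0
	\qquad \text{and} \qquad
	\gamma_0 - r_0\gamma_1 = (1-r_0r_1) g\sigma_0 \ge 0.
\]
By \eqref{eq:fix},
\[
	\gamma_1^{(1)} = \sigma_1^{(1)} \vee r_1 (g\sigma_0)^{(1)}
	\qquad \text{and} \qquad
	\gamma_0^{(0)} = \sigma_0^{(0)} \vee r_0 (f\sigma_1)^{(0)},
\]
where $\vee$ is the least upper bound of two measures. Together with \eqref{eq:sigma}, this gives $\sigma_x^{(x)} \le \gamma_x^{(x)} \le \nu_x$. Thus $\gamma$ is partial, with deficits $d_x \le D_x + \delta$.

\partof{4}{Adjusting the deficits.}

We claim that some partial pair gives no mass to $B$ and has deficits
\[
	d_1^* = \max\{d_1, r_1 d_0\} \qquad \text{and} \qquad d_0^* = \max\{d_0, r_0 d_1\}.
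\]
If $d_1 \ge r_1 d_0$ and $d_0 \ge r_0 d_1$, use $\gamma$ itself. Suppose $d_0 < r_0 d_1$. Then $r_1 d_0 \le d_1$, so $(d_1^*,d_0^*) = (d_1, r_0 d_1)$. The pair $(\gamma_1, r_0\gamma_1)$ is partial, since $r_0 \gamma_1 \le \gamma_0$ and $r_0r_1 \le 1$. Its first deficit is $d_1$. Its second is $p_0 - r_0(p_1 - d_1) \ge r_0 d_1$. A convex combination of this pair and $\gamma$ therefore has deficits $(d_1, r_0 d_1)$. The case $d_1 < r_1 d_0$ is symmetric.

\partof{5}{Completing the pair.}

Since $r_0r_1 \le 1$, we have $d_1^* \ge r_1 d_0^*$ and $d_0^* \ge r_0 d_1^*$. Lemma \ref{lem:complete} gives a $\pi \in \J$ with
\[
	\pi_x(B) \le d_x^* \le L_x + \delta \max\{1, r_x\} \qquad \text{for } x \in \{0,1\}.
\]
This proves the second claim of the theorem. For the third, apply the first two claims to $B$ and to $B^c$, and use $\J \subseteq \M$ and the convexity of both sets.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:cov}]
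We use the following form of propositions 7.47 and 7.50 of \cite{BS1978}. Suppose a bounded Borel function of $(w,\pi)$ is minimized over the nonempty $w$-sections of a Borel subset of a product of Polish spaces. Then the value is universally measurable in $w$. For each $\epsilon>0$ there is also a universally measurable selection that is $\epsilon$-optimal, and exactly optimal wherever a minimizer exists.

View $\pi$ as a probability measure on $\R^d \times \R^d \times \{0,1\}$. The set of $(w,\pi)$ such that $\pi \in \J$ at $w$ is Borel. This is because the data constraints and \eqref{eq:joint} need only be checked on a countable generating algebra, and the sets $\Y_x(w)$ have Borel graphs. The maps $\pi \mapsto \pi_x(B)$ are Borel too. By theorem \ref{thm:events}, the functions $L_x(B \mid \cdot)$ are therefore universally measurable, and there is a selection with $\pi_1(B) + \pi_0(B) \le L(B \mid w) + \epsilon$ for all $w$. We may take $\epsilon = 0$ if $B$ is open. Since each term is at least $L_x(B \mid w)$, each is within $\epsilon$ of that value.

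After a change on a null set, this selection is a Borel conditional distribution of $(Y_1,Y_0,X)$ given $W$. Integrating over $W$ shows that the lower endpoints are sharp. They are valid by theorem \ref{thm:events}. The upper endpoints follow by taking complements, and intermediate values by mixing.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:dte}]
The expressions defining $D_1$ and $D_0$ increase with $S$ and $T$. A rectangle with an empty side gives a value of at most zero, since $p_1 \ge r_1 p_0$ and $p_0 \ge r_0 p_1$. The four suprema over $t$ are nonnegative, by letting $t \to \pm\infty$. So it suffices to consider maximal nonempty rectangles.

A nonempty rectangle in $\{y_1 - y_0 \le z\}$ lies in $(-\infty,t] \times [t-z,\infty)$ with $t = \sup S$. This gives $\underline{D}_1$ and $\underline{D}_0$. A nonempty rectangle in $\{y_1 - y_0 > z\}$ lies in $(t,\infty) \times (-\infty,t-z]$ or in $[t,\infty) \times (-\infty,t-z)$ with $t = \inf S$. The value of the second rectangle is the limit of the values of rectangles of the first kind as $t' \nearrow t$. This gives $\overline{D}_1$ and $\overline{D}_0$. Now apply theorem \ref{thm:events} to the closed set $\{y_1-y_0 \le z\}$.
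\end{proof}

\begin{proof}[Proof of proposition \ref{prop:idset}]
\hfill
\begin{enumerate}
\item Let $\pi \in \J$ and $e = d\pi_1/d\mu$. Then $\nu_1(S) + \nu_0(T) = \int [e \ind_S(y_1) + (1-e)\ind_T(y_0)] \, d\mu$, and \eqref{eq:core} follows from $\ell \le e \le u$.

Conversely, suppose \eqref{eq:core} holds. Taking $T$ or $S$ empty shows that $\nu_x$ has a bounded density $n_x$ with respect to $\mu^{(x)}$. The set
\[
	\mathcal{C} = \big\{ \big( \Exp_\mu[e \mid Y_1], \ \Exp_\mu[1-e \mid Y_0] \big) : e \text{ is a Borel function with } \ell \le e \le u \big\}
\]
is convex and weakly compact in $L^2(\mu^{(1)}) \times L^2(\mu^{(0)})$. If it contains $(n_1,n_0)$, then $\pi = (e\mu,(1-e)\mu) \in \J$ for some $e$. If not, the separating hyperplane theorem gives square integrable $\varphi$ and $\psi$ with
\[
	\int \varphi \, d\nu_1 + \int \psi \, d\nu_0 > \int \big[ \min\{\varphi,\psi\} + u(\varphi-\psi)_+ + (1-\ell)(\psi-\varphi)_+ \big] \, d\mu.
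\]
The integrand on the right is the maximum of $e\varphi + (1-e)\psi$ over $e \in [\ell,u]$. By truncating and then adding a common constant, we may take $\varphi$ and $\psi$ bounded and nonnegative. Apply \eqref{eq:core} to $S = \{\varphi > t\}$ and $T = \{\psi > t\}$ and integrate over $t > 0$. This gives the opposite weak inequality, a contradiction.

\item By part 1 with $(\ell,u) = (0,1)$, the stated version of \eqref{eq:core} holds if and only if $\mu = \pi_1 + \pi_0$ for some pair that matches the data. For such a pair, \eqref{eq:marg} is the same as \eqref{eq:plug}.

\item First let the outcome sets be compact. For a probability measure $m$ on $\Y_1 \times \Y_0 \times \{\ell,u\}$ and continuous $\varphi$ and $\psi$, consider
\[
	\int \big[ h(y_1,y_0) - e\varphi(y_1) - (1-e)\psi(y_0) \big] \, dm(y_1,y_0,e) + \int \varphi \, d\nu_1 + \int \psi \, d\nu_0.
\]
This is affine and continuous in $(\varphi,\psi)$. It is affine and upper semicontinuous in $m$, which ranges over a compact convex set. So the maximum over $m$ and the infimum over $(\varphi,\psi)$ can be exchanged \citep{Sion1958}.

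The infimum over $(\varphi,\psi)$ is $\int h \, dm$ if $m$ matches the data through \eqref{eq:types}, and $-\infty$ otherwise. Maximizing it gives $V_J(h)$. The maximum over $m$ is $k + \int \varphi \, d\nu_1 + \int \psi \, d\nu_0$, where $k$ is the maximum of the term in brackets. This is the value of the pair $(\varphi + k, \psi + k)$, which satisfies \eqref{eq:dual}. Conversely, any pair satisfying \eqref{eq:dual} has value at least $V_J(h)$, by \eqref{eq:types}.

If $\ell > 0$ and $u<1$, apply this argument to the one-point compactifications of $\Y_1$ and $\Y_0$, with $h$ equal to $\sup h$ at the new points. By \eqref{eq:plug}, no element of $\J$ gives mass to those points. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:class}]
Statement (c) implies (a), since data with bounded support are $h$-integrable. Parts 1 and 2 show that (a) implies (b). Parts 3--5 show that (b) implies (c).

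\partof{1}{If the corner condition fails, there are points with
\begin{equation}\label{eq:heavy}
	h(a,b) + h(a',b') > h(a,b') + h(a',b)
\end{equation}
such that either $h(a,b) < h(a',b) < h(a',b')$ or $h(a,b) < h(a,b') < h(a',b')$.}

Take $a,a',b,b'$ that violate the condition, and let $q(y) = h(a',y) - h(a,y)$. Then $q(b') > \max\{q(b),0\}$. If $q(b) > 0$, the first alternative holds. Otherwise, since $\Y_0$ is connected, there is an $s \in \Y_0$ with
\[
	0 < q(s) < \min\{ q(b'), \ h(a',b') - h(a,b) \}.
\]
If $h(a',s) < h(a',b')$, replacing $b$ with $s$ gives \eqref{eq:heavy} and the first alternative. If not, then $h(a,s) = h(a',s) - q(s) > h(a,b)$. Replacing $b'$ with $s$ then gives \eqref{eq:heavy} and the second alternative.

\partof{2}{Such points give two-point data with $V_J < V_M$.}

After relabeling the treatments if necessary, suppose the first alternative holds. On $\{a,a'\} \times \{b,b'\}$,
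\[
	h(y_1,y_0) = h(a',b') - k_1 \ind(y_0 = b) - k_2 \ind(y_1 = a) - k_3 \ind(y_1 = a, y_0 = b'),
\]
where $k_1 = h(a',b') - h(a',b)$, $k_2 = h(a',b) - h(a,b)$, and $k_3$ is the difference between the two sides of \eqref{eq:heavy}. All three are positive. For small $\epsilon > 0$, let
\[
	\nu_1(\{a\}) = \epsilon^2, \quad \nu_1(\{a'\}) = p_1 - \epsilon^2, \quad \nu_0(\{b\}) = \epsilon, \quad \nu_0(\{b'\}) = p_0 - \epsilon.
\]
By \eqref{eq:plug}, every $\pi \in \M$ is concentrated on these four points and has $\Prob(Y_0 = b) \ge \epsilon/(1-\ell)$ and $\Prob(Y_1 = a) \ge \epsilon^2/u$. Hence
\[
	\Exp[h(Y_1,Y_0)] \le h(a',b') - k_1 \epsilon/(1-\ell) - k_2 \epsilon^2/u,
\]
with equality if and only if
\begin{equation}\label{eq:three}
	\Prob(X=1 \mid Y_0 = b) = \ell, \qquad \Prob(X=1 \mid Y_1 = a) = u, \qquad \Prob(Y_1 = a, Y_0 = b') = 0.
\end{equation}
The following pair matches the data and satisfies \eqref{eq:three}:
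\[
\begin{array}{c|cccc}
	 & (a,b) & (a',b) & (a',b') & (a,b') \\ \hline
	\pi_1 & \epsilon^2 & r_1\epsilon - \epsilon^2 & p_1 - r_1\epsilon & 0 \\
	\pi_0 & r_0\epsilon^2 & \epsilon - r_0\epsilon^2 & p_0 - \epsilon & 0
\end{array}
\]
Its probabilities of treatment given $Y_1 = a'$ and given $Y_0 = b'$ tend to $p \in (\ell,u)$ as $\epsilon \to 0$. So it belongs to $\M$ for small $\epsilon$.

No element of $\J$ satisfies \eqref{eq:three}. Indeed, the last equation forces $(a,b)$ to have positive mass. Under \eqref{eq:joint}, the first two equations then force the probability of treatment at $(a,b)$ to equal both $\ell$ and $u$. Since $\J$ is compact here, $V_J < V_M$.

\partof{3}{With finite supports, the corner condition gives a dual solution with $\varphi_i = \psi_j = h_{ij}$ for some $(i,j)$.}

Index the support points of $\nu_1$ by $i$ and those of $\nu_0$ by $j$. By \eqref{eq:plug}, all distributions under consideration are concentrated on these cells $(i,j)$. Let
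\[
	\rho(s,t) = \min_{e \in \{\ell,u\}} \{ es + (1-e)t \},
\]
which is strictly increasing in each argument. By \eqref{eq:types} and linear programming duality, $V_J(h)$ is the minimum of $\sum_i \varphi_i \nu_1(i) + \sum_j \psi_j \nu_0(j)$ subject to $h_{ij} \le \rho(\varphi_i,\psi_j)$ for all $i$ and $j$. Since $\ell \ne u$, this polyhedron contains no line. So the minimum is attained at a vertex $(\varphi,\psi)$.

Call $(i,j)$ \emph{tight} if $h_{ij} = \rho(\varphi_i,\psi_j)$. Suppose, for a contradiction, that no tight cell has $\varphi_i = \psi_j$. Then each tight cell has exactly one binding constraint. It is of type $\ell$ if $\varphi_i > \psi_j$ and of type $u$ if $\varphi_i < \psi_j$.

Suppose all tight cells in each column $j$ had the same type $e_j$, where $e_j = \ell$ if there are none. Then the direction that raises every $\varphi_i$ by one and lowers $\psi_j$ by $e_j/(1-e_j)$ would preserve all binding constraints. This is impossible at a vertex. So some column $j$ has tight cells of both types. By symmetry, so does some row $i$.

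Suppose $\varphi_i \ge \psi_j$. Take tight cells $(i,j')$ and $(i',j)$ of type $u$. Then
\[
	\psi_{j'} > \varphi_i \ge \psi_j > \varphi_{i'}.
\]
Hence $h_{ij'} = \rho(\varphi_i,\psi_{j'})$ strictly exceeds $h_{ij}$, $h_{i'j}$, and $h_{i'j'}$. The corner condition and the bound $h_{i'j'} \le u\varphi_{i'} + (1-u)\psi_{j'}$ give
\[
	h_{ij} \ge h_{ij'} + h_{i'j} - h_{i'j'} \ge u\varphi_i + (1-u)\psi_j.
\]
But $h_{ij} \le \ell\varphi_i + (1-\ell)\psi_j$. So $\varphi_i = \psi_j = h_{ij}$, a contradiction. If $\varphi_i \le \psi_j$, take tight cells $(i,j')$ and $(i',j)$ of type $\ell$ instead. Then $\varphi_{i'} > \psi_j \ge \varphi_i > \psi_{j'}$, the largest corner is $(i',j)$, and the same argument applies with $\ell$ and $u$ exchanged.

\partof{4}{With finite supports, $V_P \le V_J$.}

By part 3, there is a cell $(i_0,j_0)$ with $\varphi_{i_0} = \psi_{j_0} = h_{i_0j_0} \equiv \theta$. Let $s_i = \varphi_i - \theta$ and $t_j = \psi_j - \theta$, and define
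\[
	\alpha_i = \min\{\ell s_i, u s_i\} \qquad \text{and} \qquad \beta_j = \min\{(1-\ell)t_j, (1-u)t_j\}.
\]
The dual constraints give $h_{ij_0} \le \theta + \alpha_i$ and $h_{i_0j} \le \theta + \beta_j$. We claim that
\begin{equation}\label{eq:sep}
	h_{ij} \le \theta + \alpha_i + \beta_j \qquad \text{for all } i,j.
\end{equation}
There are three cases.
\begin{itemize}
\item If $s_i t_j \le 0$, the right side of \eqref{eq:sep} equals $\rho(\varphi_i,\psi_j)$.
\item If $s_i < 0$ and $t_j < 0$, then $h_{ij}$, $h_{ij_0}$, and $h_{i_0j}$ are all below $h_{i_0j_0}$. The corner condition gives $h_{ij} \le h_{ij_0} + h_{i_0j} - \theta$, which implies \eqref{eq:sep}.
\item If $s_i > 0$ and $t_j > 0$ and \eqref{eq:sep} failed, then $h_{ij}$ would exceed $h_{ij_0}$, $h_{i_0j}$, and $h_{i_0j_0}$. The corner condition would again give $h_{ij} \le h_{ij_0} + h_{i_0j} - \theta$, a contradiction.
\end{itemize}
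Now let $\mu$ satisfy \eqref{eq:plug}. Then $\nu_1(i) = e_i \mu^{(1)}(i)$ for some $e_i \in [\ell,u]$, so $\alpha_i \mu^{(1)}(i) \le s_i \nu_1(i)$. Likewise $\beta_j \mu^{(0)}(j) \le t_j \nu_0(j)$. By \eqref{eq:sep} and $|\nu_1| + |\nu_0| = 1$,
\[
	\int h \, d\mu \le \theta + \sum_i s_i \nu_1(i) + \sum_j t_j \nu_0(j) = \sum_i \varphi_i \nu_1(i) + \sum_j \psi_j \nu_0(j) = V_J(h).
\]

\partof{5}{General data.}

Fix $\delta > 0$ and choose compact sets $K_x$ with $\nu_x(K_x^c) < \delta$. Partition each $K_x$ into finitely many Borel cells so that $h$ varies by at most $\delta$ on each product of cells. Add $K_x^c$ as one more cell. Let $q_x$ map each nonempty cell to one of its points at which $H_x$ is within one of its infimum over the cell. Set $h_\delta(y_1,y_0) = h(q_1(y_1),q_0(y_0))$. For any $\mu$ satisfying \eqref{eq:plug},
\[
	\int |h - h_\delta| \, d\mu \le \delta + \int_{(K_1 \times K_0)^c} (2H_1 + 2H_0 + 2) \, d\mu.
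\]
We have $\mu^{(1)} \le \nu_1/\ell$ and $\mu^{(0)} \le \nu_0/(1-u)$. So $H_1$ and $H_0$ are uniformly integrable over these $\mu$, and $\mu((K_1 \times K_0)^c) \le \delta/\ell + \delta/(1-u)$. The right side therefore tends to zero with $\delta$, uniformly in $\mu$. It remains to show that $V_P(h_\delta) \le V_J(h_\delta)$.

Let $\mu$ satisfy \eqref{eq:plug}. Its image under $(q_1,q_0)$ satisfies \eqref{eq:plug} for the discretized data. By part 4, there is a pair $\widetilde\pi$ that matches the discretized data, satisfies \eqref{eq:joint}, and gives $h$ an expectation of at least $\int h_\delta \, d\mu$. Define
\[
	\pi_x = \sum_{i,j} \widetilde\pi_x(i,j) \; \nu_1(\cdot \mid \text{cell } i) \otimes \nu_0(\cdot \mid \text{cell } j),
\]
where the sum is over cells of positive mass. Then $\pi \in \J$, and the expectation of $h_\delta$ under $\pi$ equals that of $h$ under $\widetilde\pi$.
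\end{proof}

\begin{proof}[Proof of corollary \ref{cor:moments}]
By theorem \ref{thm:class}, it suffices to show that the corner condition holds if and only if $\zeta$ is monotone and concave. The other two claims then follow by considering $-\zeta$. Here the condition says that, for all real $z$, $v$, and $s$,
\begin{equation}\label{eq:zeta}
	\zeta(z) > \max\{ \zeta(z-s), \zeta(v), \zeta(v-s) \}
	\quad \Longrightarrow \quad
	\zeta(z) - \zeta(z-s) \le \zeta(v) - \zeta(v-s).
\end{equation}
If $\zeta$ is nondecreasing and concave, the premise implies $s > 0$ and $v < z$, and the conclusion follows from concavity. The nonincreasing case follows by reflection.

Conversely, suppose \eqref{eq:zeta} holds and $\zeta$ is not monotone. By continuity there are levels $m < M$ such that $\zeta$ rises from $m$ to $M$ on one interval and falls from $M$ to $m$ on another. Let $z$ be the first point of the first interval at which $\zeta = M$. Then $\zeta(z-s) < \zeta(z)$ for all small $s > 0$. The second interval contains points $v_1 < v_2$ with $\zeta(v_1) > \zeta(v_2)$ and $\zeta < M$ on $[v_1,v_2]$. Let $s = (v_2-v_1)/n$ with $n$ large. By \eqref{eq:zeta}, $\zeta$ strictly increases along each of the $n$ steps from $v_1$ to $v_2$, a contradiction.

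So $\zeta$ is monotone, and by reflection we may take it to be nondecreasing. Let $s > 0$. If $\zeta(z) > \zeta(z-s)$, then \eqref{eq:zeta} with $v = z-s$ gives $\zeta(z) - \zeta(z-s) \le \zeta(z-s) - \zeta(z-2s)$. If $\zeta(z) = \zeta(z-s)$, the same inequality holds by monotonicity. Thus $\zeta$ is midpoint concave, and hence concave.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:gain}]
The identified set is an interval because $\J$ is convex.

\medskip
\noindent \textbf{Lower bound.} The function $-(y_1-y_0-z)_+$ satisfies the corner condition. So by theorem \ref{thm:class} we may minimize over all $\mu$ that satisfy \eqref{eq:plug}. For any such $\mu$,
\[
	\Exp[(\Delta-z)_+] = \int_\R \Prob(Y_0 + z \le t < Y_1) \, dt \ge \int_\R \big( F_{Y_0}(t-z) - F_{Y_1}(t) \big)_+ \, dt,
\]
with equality under the comonotone coupling. By \eqref{eq:plug}, $F_{Y_1}$ is at most $\overline{F}_{Y_1}$ and $F_{Y_0}$ is at least $\underline{F}_{Y_0}$, where
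\[
	\overline{F}_{Y_1} = \min\left\{ \frac{p_1F_1}{\ell}, \, 1 - \frac{p_1(1-F_1)}{u} \right\}
	\qquad \text{and} \qquad
	\underline{F}_{Y_0} = \max\left\{ \frac{p_0F_0}{1-\ell}, \, 1 - \frac{p_0(1-F_0)}{1-u} \right\}.
\]
These two functions are cdfs and themselves satisfy \eqref{eq:plug}. This gives the lower endpoint.

\medskip
\noindent \textbf{Upper bound.} Let $\pi \in \J$ and write it as in \eqref{eq:types}. Then $|\mu_L| = \lambda$ and $|\mu_H| = 1-\lambda$. Let $\kappa_L$ and $\kappa_H$ be the restrictions of $\mu_L$ and $\mu_H$ to $\{y_1 - y_0 > z\}$, with masses $a$ and $b$. Then $\Exp[(\Delta-z)_+] = \int (y_1-y_0-z) \, d(\kappa_L+\kappa_H)$. We have
\begin{align*}
	\kappa_L + \kappa_H &= \left( \frac{1}{\ell} - \frac{1}{u} \right) \ell\kappa_L + \frac{\ell\kappa_L + u\kappa_H}{u} \\
	&= \left( \frac{1}{1-u} - \frac{1}{1-\ell} \right) (1-u)\kappa_H + \frac{(1-\ell)\kappa_L + (1-u)\kappa_H}{1-\ell}.
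\end{align*}
Use the first line to integrate $y_1$ and the second to integrate $y_0$. Among measures of mass $m$, $G_1(m)$ is the largest integral of $y_1$ over those dominated by $\nu_1$, and $G_0(m)$ is the smallest integral of $y_0$ over those dominated by $\nu_0$. Hence $\Exp[(\Delta-z)_+] \le \Psi(a,b)$.

Conversely, fix $a \in [0,\lambda]$ and $b \in [0,1-\lambda]$. Let $\kappa_L$ and $\kappa_H$ be product measures with masses $a$ and $b$ and the following marginals, where atoms are split as needed. The measure $\ell\kappa_L^{(1)}$ is the top $\ell a$ units of mass of $\nu_1$, and $u\kappa_H^{(1)}$ is the next $ub$ units. The measure $(1-u)\kappa_H^{(0)}$ is the bottom $(1-u)b$ units of $\nu_0$, and $(1-\ell)\kappa_L^{(0)}$ is the next $(1-\ell)a$ units. Then $\int (y_1-y_0-z) \, d(\kappa_L+\kappa_H) = \Psi(a,b)$.

The pair $(\ell\kappa_L + u\kappa_H, \ (1-\ell)\kappa_L + (1-u)\kappa_H)$ is partial. Its deficits are
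\[
	d_1 = \ell(\lambda-a) + u(1-\lambda-b)
	\qquad \text{and} \qquad
	d_0 = (1-\ell)(\lambda-a) + (1-u)(1-\lambda-b),
\]
which satisfy the conditions of lemma \ref{lem:complete}. That lemma gives a $\pi \in \J$ with $\pi_1 + \pi_0 \ge \kappa_L + \kappa_H$. Under this $\pi$, $\Exp[(\Delta-z)_+] \ge \Psi(a,b)$.
\end{proof}

\end{document}
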